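\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\usepackage[textwidth=15cm,textheight=22cm,hcentering]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\M}{\mathrm{M}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\DM}{\mathbf{DM}}
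\newcommand{\SH}{\mathbf{SH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PConf}{\operatorname{PConf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ol}{\overline}

\title{Integral motivic homological stability for configuration schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the integral motivic cohomology of the schemes of unordered configurations of points in the affine line is stable over $\Z$, in an optimal range of degrees and of weights, and we compute it in characteristic zero. We extend stability to open curves of every genus and to open varieties whose zero-cycles are supported on a curve. With rational coefficients, we give a necessary and sufficient condition for the motives of the configuration schemes of a variety with a rational point at infinity to stabilize.
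\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A configuration of $n$ points in a connected open manifold can be enlarged by bringing in a point from infinity. The resulting map of unordered configuration spaces is injective in integral homology and bijective in degrees at most $n/2$. This is due to Arnol'd \cite{Ar} for the plane, where it is a statement about the braid groups $B_n$, and to McDuff \cite{Mc} and Segal \cite{Se} in general. If the manifold comes from a smooth variety $X$, its configuration spaces come from smooth schemes $C_n(X)$, and one can ask whether their motivic cohomology is stable as well.

The basic case is the scheme $C_n=C_n(\A^1)$ of monic polynomials of degree $n$ with invertible discriminant. The main theorem of Horel's paper \cite{Ho} states that, over $\Z$, the group $\H^i(C_n,\Z(q))$ is stable for $n\geq 3$ and $i<\lfloor n/2\rfloor+2$. Its proof relies on the Betti realization detecting the connectivity of integral mixed Tate motives. This is false, and only the \'etale version of the statement survives (see \cite[Remark 1.3]{HP} and the erratum cited there). Horel and Palmer \cite{HP} later obtained two results over number fields. The first is stability for $i\leq n/2$ of the \emph{\'etale} motivic cohomology of $C_n(X)$, when $X$ has a rational point at infinity and a mixed Tate \'etale motive. The second concerns motivic cohomology itself, for $X=\A^d$ and $i\leq n/2-1$, but with the scheme $C_n(X)$ replaced by the homotopy orbits of $\Sigma_n$ acting on ordered configurations. As far as we know, integral stability for the schemes has remained open, even for the line.

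Our main theorem settles this question. Besides the range of degrees stated in \cite{Ho}, it gives a range of weights in which stability holds in every degree.

\begin{theo*}[\ref{theo: main}, \ref{coro: sharp}]
Let $d\geq1$. Over $\Z$ and over any field, there are split surjections
\[\sigma^*:\H^i(C_{n+1}(\A^d),\Z(q))\to\H^i(C_n(\A^d),\Z(q)).\]
They are bijective if $q\leq n/2$, and also if $n\geq 2$ and $i\leq n/2+1$. Both bounds are optimal: for the line over $\Z$ and $n=2j-1\geq3$, the map is not injective when $(i,q)=(j+1,j)$.
\end{theo*}

These maps come from split monomorphisms in the stable motivic homotopy category of $\Z$. The existence of stabilization maps was raised in \cite{Ho}, and we also show that there are none in the unstable category (Proposition \ref{prop: unstable}). In characteristic zero we can determine the whole motive, and with it every motivic cohomology group of $C_n$ in terms of those of the ground field.

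\begin{theo*}[\ref{theo: computation}]
Over a field of characteristic zero,
\[\M(C_n)\cong\Z(0)\oplus\bigoplus_{1\leq j\leq n/2}\ \bigoplus_{a}\H_a(B_{2j},B_{2j-1};\Z)(j)[a].\]
\end{theo*}

The proof of stability does not use mixed Tate motives, except for a rational input in the range of degrees. It therefore applies to many other varieties. Let $\ol X$ be a smooth projective geometrically connected variety over a perfect field $k$, and let $X$ be a dense open subset whose complement has a rational point. We write $\E_c$ for the category of motives built from the objects $\M(Y)(c)[c]$, with $Y$ smooth, by colimits and extensions. These motives have no motivic cohomology in weights less than $c$.

\begin{theo*}[\ref{theo: cycles}, \ref{coro: cohomology}, \ref{coro: iff}]
Assume that $\CH_0(\ol X_{k(X)})$ is generated by the image of a smooth projective geometrically connected $k$-curve of genus $g$ with a rational point. Then $\M(C_n(X))\to\M(C_{n+1}(X))$ is a split monomorphism with cofiber in $\E_{\lfloor (n-g)/2\rfloor+1}$. In particular $\H^i(C_n(X),\Z(q))$ is independent of $n\geq 2q+g$, for all $i$. The conclusion on the cofibers holds with $g=0$ if and only if $\ol X$ is universally $\CH_0$-trivial.
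\end{theo*}

This covers curves of genus $g$, for which the shift by $g$ is needed, and stably rational varieties. One would like to remove the hypothesis on zero-cycles. This is impossible, and with rational coefficients we can say exactly what is required. Let $F$ be the reduced motive of $\ol X$.

\begin{theo*}[\ref{theo: rational}, \ref{coro: forms}]
With rational coefficients, the following are equivalent: the cofibers of the stabilization maps eventually lie in $\E_c$ for every $c$; they eventually lie in $\E_1$; some symmetric power of $F$ lies in $\E_1$. These conditions fail if $k\subset\C$ and $\ol X$ has a nonzero regular differential form of positive even degree.
\end{theo*}

We leave two questions open. We have no integral version of the last criterion. Moreover, the individual groups $\H^i(C_n(X),\Z(q))$ might stabilize even when the motives do not, and we neither prove nor disprove this for arbitrary $X$; compare the conjectures of Kimura and Vistoli on symmetric products \cite{KV}.

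The argument goes as follows.
\begin{itemize}
\item[-] We define stabilization maps by specializing along a curve that goes to infinity, and we split them with transfers (Section \ref{section: stabilization}).
\item[-] We prove that stability is unaffected by forbidding or allowing certain collisions of points (Theorem \ref{theo: comparison}). The reason is that $m$ colliding points impose at least $m/2$ conditions.
\item[-] For a curve, this replaces configurations by effective divisors, which are controlled by the Riemann--Roch theorem (Section \ref{section: main}).
\item[-] In higher dimension, it replaces configurations in $X$ by configurations in the line with labels in $\ol X$. Correspondences act on the labels (Section \ref{section: higher}).
\end{itemize}

Several ingredients have earlier models. Our stabilization map is a variant of the one of \cite{HP}, which uses Levine's tubular neighborhoods \cite{Le2}. The splitting follows Dold \cite{Do} and McDuff \cite{Mc}. Induction over the discriminant goes back to \cite{Ar,Se}, and the stratification in Theorem \ref{theo: computation} is the one used in \cite{FW,Ho}. In the Grothendieck ring of varieties, the relation between stabilization of symmetric powers and of configuration spaces is due to Vakil and Wood \cite{VW}, and the obstruction coming from differential forms to Litt \cite{Li}. Section \ref{section: higher} uses the decomposition of the diagonal of Bloch and Srinivas \cite{BS} and a form of Karpenko's Weil transfer \cite{Ka}.

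\section{Effectivity and homological stability}

The base $S$ is the spectrum of $\Z$ or of a field. We work in one of two stable $\infty$-categories: the stable motivic homotopy category $\SH(S)$, or Voevodsky's big category $\DM(k,\Lambda)$, where $k$ is a perfect field and $\Lambda$ is a subring of $\Q$. In both cases $\M(Y)$ is the object attached to a smooth scheme $Y$, and $\M(Y/Y')$ is the cofiber of $\M(Y')\to\M(Y)$ for $Y'$ open in $Y$. We put $T=\M(\A^1/\Gm)$. In $\DM(k,\Lambda)$ we have $T=\Lambda(1)[2]$.

\begin{defi}
For $c\in\Z$, let $\E_c$ be the smallest full subcategory that is closed under colimits and extensions and contains $\M(Y)\otimes T^{\otimes c}[-c]$ for every smooth $Y$.
\end{defi}

In $\SH(S)$, the category $\E_0$ is that of very effective spectra. The category $\E_c$ is closed under retracts and suspension, but not under desuspension. We have $\E_{c+1}\subset\E_c$ and $\E_a\otimes\E_b\subset\E_{a+b}$. These categories are preserved by base change and by the functor $\SH(k)\to\DM(k,\Lambda)$. If a map has its cofiber in $\E_c[1]$, then its source is in $\E_c$ if and only if its target is.

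\begin{lemm}\label{lemm: codimension}
Let $H$ be smooth over a perfect field and let $W\subset H$ be closed of codimension at least $b$. Then $\M(H/(H-W))\in\E_b[b]$.
\end{lemm}

\begin{proof}
Stratify $W$ by smooth connected locally closed subschemes $W_i$ with trivial normal bundles. By homotopy purity \cite[Theorem 3.2.23]{MV}, our object has a finite filtration with graded pieces $\M(W_i)\otimes T^{\otimes b_i}$, where $b_i\geq b$.
\end{proof}

\begin{lemm}\label{lemm: factorization}
Let $u:A\to A'$ be a map that factors through an object of $\E_c$ and whose cofiber is in $\E_c$. Then $A'\in\E_c$.
\end{lemm}

\begin{proof}
By \cite[Proposition 1.4.4.11]{Lu}, $\E_c$ is the nonnegative part of a $t$-structure. The truncation $A'\to t_{<0}A'$ vanishes on $A$, so it factors through the cofiber of $u$, so it is zero. Hence $t_{<0}A'=0$.
\end{proof}

\begin{defi}
A \textbf{slope} is a function $r:\N\to\Z$ with $r(0)\leq0$ and $r(n)\leq r(n-m)+\lceil m/2\rceil$ for $1\leq m\leq n$. A sequence $0=M_{-1}\to M_0\to M_1\to\cdots$ is \textbf{stable with slope $r$} if the cofiber of $M_{n-1}\to M_n$ is in $\E_{r(n)}$ for all $n\geq0$.
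\end{defi}

For $g\geq0$ the function $r_g(n)=\lceil (n-g)/2\rceil$ is a slope, and $r_g(n+1)=\lfloor (n-g)/2\rfloor+1$. The function $\lfloor n/N\rfloor$ is a slope for $N\geq2$. If $r$ is a slope and $N\geq 0$, so is $\min(r,N)$.

\section{Motivic cohomology}

For an object $D$ we write $\H^i(D,A(q))$ for its motivic cohomology with coefficients in $A$. Over $\Z$ it is defined by Spitzweck's spectrum \cite{Sp}, as in \cite{Ho}. In $\SH(S)$ we set $\Lambda=\Z$.

\begin{prop}\label{prop: vanishing}
Let $S$ be the spectrum of a field, $D\in\E_c$ and $m\geq1$.
\begin{enumerate}
\item If $q<c$, then $\H^i(D,\Lambda(q))=0$ for all $i$.
\item If $i<c$, then $\H^i(D,\Lambda/m(q))=0$ for all $q$.
\item If $i\leq c$, then $\H^i(D,\Lambda(q))$ is torsion-free for all $q$.
\end{enumerate}
\end{prop}

\begin{proof}
The conclusions of (1) and (2) are preserved by colimits and extensions, so we check them on generators. There the groups are $\H^{i-c}(Y,A(q-c))$ with $Y$ smooth. Motivic cohomology vanishes in negative weights. With finite coefficients it vanishes in negative degrees, by the Beilinson--Lichtenbaum theorem \cite{Vo} away from the characteristic and by \cite{GL} at the characteristic. Finally (3) follows from (2) by the Bockstein sequence.
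\end{proof}

We recall three results that let us pass from fields to $\Z$ and control rational coefficients.

\begin{theo}[{\cite[Proposition B.3]{BH}}]\label{theo: fibers}
An object of $\SH(\Z)$ is very effective if its pullbacks to $\Q$ and to all the fields $\F_p$ are very effective.
\end{theo}

\begin{theo}[{\cite[Section 7]{Sp}}]\label{theo: localization}
For a compact object $D$ of $\SH(\Z)$ there is a long exact sequence
\[\cdots\to\bigoplus_p\H^{i-2}(D_{\F_p},\Z(q-1))\to\H^i(D,\Z(q))\to\H^i(D_\Q,\Z(q))\to\cdots\]
\end{theo}

A rational motive is \textbf{mixed Tate} if it lies in the thick subcategory generated by the $\Q(q)$.

\begin{theo}[\cite{Le1}]\label{theo: Levine}
Over $\Z$ or over a number field, rational mixed Tate motives carry a bounded $t$-structure whose heart contains the $\Q(q)$. The Betti realization is $t$-exact and conservative on them.
\end{theo}

See also \cite[Section 4]{Ho}, whose arguments are valid with rational coefficients.

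\section{Configuration spaces and the stabilization map}\label{section: stabilization}

Let $X$ and $Y$ be smooth and quasi-projective. We write $\PConf_n(X)\subset X^n$ for the complement of the diagonals, and we put
\[C_n(X;Y)=(\PConf_n(X)\times Y^n)/\Sigma_n,\qquad C_n(X)=C_n(X;S).\]
The scheme $C_n(X;Y)$ of configurations with labels in $Y$ is open in $C_n(X\times Y)$, which is in turn open in the Hilbert scheme of $X\times Y$. Note that $C_n(X;Y\times\A^e)\to C_n(X;Y)$ is a vector bundle.

\subsection*{Germs}

A \textbf{parameter curve} is an \'etale map $t:\Gamma\to\A^1$ that is an isomorphism over $0$. We write $0$ also for the corresponding point of $\Gamma$, and $\Gamma^\circ$ for its complement. A \textbf{germ} $\phi:Y\rightsquigarrow Y'$ of smooth schemes consists of an open neighborhood $V$ of $Y\times0$ in $Y\times\Gamma$ and a morphism $\phi:V^\circ\to Y'$, where $V^\circ=V-Y\times0$.

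The boundary map $T\to\M(\Gm)[1]$ has a retraction $\rho$, given by the point $1$. For a germ $\phi$, consider
\begin{equation}\label{eq: specialization}
\M(Y)\otimes T\xleftarrow{\simeq}\M(V/V^\circ)\xrightarrow{\partial}\M(V^\circ)[1]\xrightarrow{(\phi,t)}\M(Y')\otimes\M(\Gm)[1]\xrightarrow{\rho}\M(Y')\otimes T,
\end{equation}
where the first map is induced by $(\pr,t):V\to Y\times\A^1$ and is an equivalence by Nisnevich excision. As $T$ is invertible, this defines a map $\phi_*:\M(Y)\to\M(Y')$.

A morphism of germs is a pair of morphisms $Y_1\to Y_2$ and $Y_1'\to Y_2'$ that carries $V_1$ into $V_2$ and commutes with $\phi_1$ and $\phi_2$. Every arrow of \eqref{eq: specialization} is a natural transformation of functors on the category of germs. Hence $\phi_*$ and its cofiber are functors of $\phi$ at the level of $\infty$-categories. In particular, shrinking $V$ does not change $\phi_*$. The construction also commutes with base change.

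\begin{lemm}\label{lemm: extension}
If $\phi$ extends to a morphism $\ol\phi:V\to Y'$, then $\phi_*$ is induced by the restriction of $\ol\phi$ to $Y\times0$.
\end{lemm}

\begin{proof}
Since $\rho$ retracts the boundary map, the composite $\M(V/V^\circ)\to\M(Y')\otimes T$ is induced by the map of pairs $(\ol\phi,t):(V,V^\circ)\to(Y'\times\A^1,Y'\times\Gm)$. This map and $(\pr,t)$ are transverse to the divisors $t=0$ and respect the trivializations of the normal bundles given by $t$. The claim follows from the naturality of the purity equivalence.
\end{proof}

A finite \'etale cover $\pi:\tilde Y\to Y$ has a transfer $\pi^!:\M(Y)\to\M(\tilde Y)$. In $\DM$ we use the transpose of the graph of $\pi$. In $\SH$ we use the unit $\mathbf 1_Y\to\pi_*\pi^*\mathbf 1_Y\simeq\pi_\sharp\pi^*\mathbf 1_Y$. Transfers are additive in $\tilde Y$, and the transfer of the identity is the identity. They commute with base change, and they are also defined on the objects $\M(Y/Y')$, compatibly with boundary maps. Now let $\phi:Y\rightsquigarrow Y'$ be a germ, and let $\pi$ and $\pi'$ be covers of $Y$ and $Y'$ whose pullbacks to $V^\circ$ are identified. We obtain a germ $\tilde\phi:\tilde Y\rightsquigarrow\tilde Y'$. Each arrow of \eqref{eq: specialization} commutes with transfers, so
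\begin{equation}\label{eq: transfer}
\pi'^!\,\phi_*=\tilde\phi_*\,\pi^!.
\end{equation}

\subsection*{Stabilization}

An \textbf{end} of $X$ is a morphism $\gamma:\Gamma^\circ\to X$ whose graph is closed in $X\times\Gamma$. For instance $1/t$ is an end of $\A^1$. If $Z\subset X\times H$ is closed and finite over a scheme $H$, then
\begin{equation}\label{eq: closed}
\{(h,s)\in H\times\Gamma^\circ:\gamma(s)\in Z_h\}\quad\text{is closed in }H\times\Gamma,
\end{equation}
being the image of a closed subset of $Z\times\Gamma$ under a finite map.

Fix an end $\gamma$ and a morphism $\delta:\Gamma^\circ\to Y$. By \eqref{eq: closed}, the formula
\begin{equation}\label{eq: adding}
(\xi,s)\mapsto\xi\sqcup\{(\gamma(s),\delta(s))\},\qquad\gamma(s)\notin\pr_X(\xi),
\end{equation}
defines germs $C_{n-1}(X;Y)\rightsquigarrow C_n(X;Y)$. We call the induced maps $\sigma$ the \textbf{stabilization maps}. More generally, for a sequence $P$ of smooth schemes $P_n$ with germs $P_{n-1}\rightsquigarrow P_n$, we write $D_n(P)$ for the cofiber of $\M(P_{n-1})\to\M(P_n)$, where $P_{-1}=\varnothing$. We say that $P$ is stable with slope $r$ if the sequence $\M(P_n)$ is.

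In the rest of this section $M_n=\M(C_n(X;Y))$, and $p_n:M_n\to D_n$ is the cofiber of $\sigma$. Let $E_{j,n}\to C_n(X;Y)$ be the cover that parametrizes $j$-element subsets of a configuration. Its transfer, followed by the map $E_{j,n}\to C_j(X;Y)$ that retains the subset, is denoted $\tau_{j,n}:M_n\to M_j$.

\begin{theo}\label{theo: splitting}
The map $\Theta_n=(p_j\tau_{j,n})_j:M_n\to\bigoplus_{j\leq n}D_j$ is an equivalence, and $\sigma$ corresponds to the inclusion of the summands with $j<n$.
\end{theo}

\begin{proof}
A subset either omits or contains the new point. So the pullback of $E_{j,n}$ along \eqref{eq: adding} is the pullback of $E_{j,n-1}\sqcup E_{j-1,n-1}$. On the first component, the germ to $C_j(X;Y)$ does not depend on $s$. On the second, it is the map to $C_{j-1}(X;Y)$ followed by \eqref{eq: adding}. By \eqref{eq: transfer} and Lemma \ref{lemm: extension},
\[\tau_{j,n}\,\sigma=\tau_{j,n-1}+\sigma\,\tau_{j-1,n-1},\]
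where terms with indices out of range are zero. Hence $\Theta_n\sigma=(\Theta_{n-1},0)$. By induction $\Theta_{n-1}$ is an equivalence, so the components of $\Theta_n$ with $j<n$ give a retraction of $\sigma$. The last component is $p_n$, and the result follows.
\end{proof}

\begin{lemm}\label{lemm: kernel}
In $\DM(k,\Lambda)$, the summand $D_n$ of $M_n$ is the joint kernel of the maps $\tau_{j,n}$ with $j<n$. In particular its isomorphism class does not depend on $\Gamma$, $\gamma$ or $\delta$.
\end{lemm}

\begin{proof}
We have $\tau_{a,j}\tau_{j,n}=\binom{n-a}{j-a}\tau_{a,n}$ as finite correspondences. So if $j<n$, then $\Theta_j\tau_{j,n}$ vanishes on the summand $D_n$, and hence so does $\tau_{j,n}$. Conversely, a map to $M_n$ that is killed by these transfers factors uniquely through $D_n$, by Theorem \ref{theo: splitting}.
\end{proof}

Thus in $\DM(k,\Lambda)$ a family of maps between two such sequences that commutes with the transfers induces maps between the objects $D_n$, functorially. If the family comes from morphisms of germs, these are the induced maps of cofibers.

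The next result, which is not used later, explains why we work in stable categories.

\begin{prop}\label{prop: unstable}
Let $n\geq2$. No map $C_n\to C_{n+1}$ in the unstable motivic homotopy category of $\C$ induces a conjugate of the standard inclusion $B_n\to B_{n+1}$ on fundamental groups.
\end{prop}

\begin{proof}
We have $C_{n+1}\cong\A^1\times C_{n+1}^0$, where $C^0_{n+1}$ consists of the configurations with sum zero. Over an algebraically closed field of characteristic zero, a map $\A^1\to C_{n+1}^0$ lifts to ordered configurations. The differences of its coordinates are units, so it is constant. Hence $C^0_{n+1}$ is $\A^1$-rigid, and a map as in the statement comes from a morphism of schemes \cite[Example 3.2.4]{MV}. This morphism lifts to a map $(y_1,\dots,y_{n+1}):\PConf_n(\A^1)\to\PConf_{n+1}(\A^1)$. After renumbering, $y_1-y_{n+1}$ and $y_2-y_{n+1}$ have winding number zero along every loop, while $y_1-y_2$ does not. But every unit on $\PConf_n(\A^1)$ has the form $\lambda\prod(x_a-x_b)^{e_{ab}}$. So the first two functions are constant, which is a contradiction.
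\end{proof}

\section{The comparison theorem}

In this section the base is a perfect field $k$. Let $X$ and $Y$ be smooth, quasi-projective and equidimensional, with $\dim X\geq1$, and let $U\subset Y$ be open and dense. Fix an end $\gamma$ of $X$ and a morphism $\delta:\Gamma^\circ\to U$. We put $G_n=C_n(X;U)$, and we let $P$ be one of the following sequences:
\begin{enumerate}
\item[(i)] $P_n=C_n(X\times Y)$;
\item[(ii)] $P_n=C_n(X;Y)$;
\item[(iii)] $P_n=\Sym^n X$, when $X$ is a curve and $Y=U=\Spec k$.
\end{enumerate}
In each case $P_n$ is a smooth open subscheme of the Hilbert scheme of $X\times Y$ that contains $G_n$, and \eqref{eq: adding} defines germs $P_{n-1}\rightsquigarrow P_n$.

\begin{theo}\label{theo: comparison}
Let $r$ be a slope.
\begin{enumerate}
\item Assume that $D_a(G)\in\E_{r(a)}$ for all $a<n$, or that $D_a(P)\in\E_{r(a)}$ for all $a<n$. Then the cofiber of $D_n(G)\to D_n(P)$ is in $\E_{r(n)}[1]$.
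\item The sequence $G$ is stable with slope $r$ if and only if $P$ is. In that case so is $C(X-Z;U)$, for every finite closed subset $Z\subset X$ disjoint from $\gamma(\Gamma^\circ)$.
\end{enumerate}
\end{theo}

To make the induction work we allow moving punctures and supports. A \textbf{triple} $(H,W,Z)$ consists of a smooth equidimensional $k$-scheme $H$, a closed subset $W\subset H$, and a closed subscheme $Z\subset X\times H$ that is finite over $H$.

Let $(\xi,h)$ be a geometric point of $P_n\times H$. A point $(x,y)$ of $\xi$ is \textbf{good} if $y\in U$, $x\notin Z_h$, and the components of $\xi$ that lie over $x$ have total length one. The other components form the \textbf{bad part} of $\xi$. Let $G_n(H,Z)\subset P_n\times H$ be the open subscheme where the bad part is empty. We use the germs $P_{n-1}\times H\rightsquigarrow P_n\times H$ given by \eqref{eq: adding} on the locus where $\gamma(s)\notin\pr_X(\xi)\cup Z_h$, which is allowed by \eqref{eq: closed}. The new point is then good and the bad part is unchanged. In particular these germs restrict to $G(H,Z)$, and we set
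\[D_n(H,W,Z)=\cofib\big(D_n(G(H-W,Z))\to D_n(G(H,Z))\big).\]
The inclusion into $P\times H$ induces a map
\[D_n(H,W,Z)\to D_n(P)\otimes\M(H/(H-W)),\]
whose cofiber we denote by $Q_n(H,W,Z)$.

\begin{lemm}\label{lemm: filtration}
The object $Q_n(H,W,Z)$ has a finite filtration with graded pieces $D_{n-m}(H_m,W_m,Z_m)$ for $1\leq m\leq n$, where $(H_m,W_m,Z_m)$ is a triple with $\codim W_m\geq\codim W+\lceil m/2\rceil$.
\end{lemm}

\begin{proof}
Let $O^m_n\subset P_n\times H$ be the locus where the bad part has length at most $m$. Put $H_m=P_m\times H$. Let $Z_m\subset X\times H_m$ be the union of the pullback of $Z$ and of the projection of the universal subscheme over $P_m$. Disjoint union defines a map
\[e:G_{n-m}(H_m,Z_m)\to P_n\times H,\qquad(\xi',\xi'',h)\mapsto(\xi'\sqcup\xi'',h).\]
It is \'etale, since deformations of a disjoint union are pairs of deformations. The bad part of $\xi'\sqcup\xi''$ is that of $\xi''$, and the image of $e$ is $O_n^m$. So we have a filtration by open subschemes
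\[G_n(H,Z)=O^0_n\subset O^1_n\subset\dots\subset O^n_n=P_n\times H.\]

Let $W'_m=H_m-O_m^{m-1}$ be the closed locus where the whole of $\xi''$ is bad. The preimage under $e$ of $O^m_n-O^{m-1}_n$ is the part of $G_{n-m}(H_m,Z_m)$ lying over $W'_m$. If $\xi$ is defined over a field $K$, perfect or not, its bad part is an open and closed subscheme defined over $K$. Thus every $K$-point of $O^m_n-O^{m-1}_n$ has exactly one lift. Being \'etale, $e$ is therefore an isomorphism over the reduced subscheme $O^m_n-O^{m-1}_n$. Nisnevich excision gives
\begin{equation}\label{eq: excision}
\M\big(G_{n-m}(H_m,Z_m)/G_{n-m}(H_m-W'_m,Z_m)\big)\xrightarrow{\simeq}\M(O^m_n/O_n^{m-1}).
\end{equation}

The inclusions $O^{m-1}\subset O^m$ and the maps $e$ are morphisms of germs. For $e$, this holds because the condition $\gamma(s)\notin\pr_X(\xi')\cup(Z_m)_{(\xi'',h)}$ is the condition $\gamma(s)\notin\pr_X(\xi'\sqcup\xi'')\cup Z_h$. They are also compatible with restriction to $H-W$. We may thus take cofibers in \eqref{eq: excision}, first along $\sigma$ and then along $H-W\subset H$. This identifies the $m$-th graded piece of $Q_n(H,W,Z)$ with the total cofiber of $D_{n-m}(G(-,Z_m))$ on the square formed by $H_m$, its open subsets $H_m-W'_m$ and $P_m\times(H-W)$, and their intersection. By Zariski descent this total cofiber is $D_{n-m}(H_m,W_m,Z_m)$, where $W_m=W_m'\cap(P_m\times W)$.

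It remains to see that each geometric fiber of $W'_m\to H$ has codimension at least $m/2$ in $P_m$. Group the components of an entirely bad $\xi''$ according to their image in $X$. A group of length $a\geq2$ imposes at least $a-1\geq a/2$ conditions. A group of length one lies over the finite set $Z_h$ or has its label in $Y-U$, so it imposes at least one condition. Conditions on different groups involve different coordinates, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: comparison}]
Let $(*_a)$ be the assertion that $D_a(H,W,Z)\in\E_{r(a)+b}[b]$ for every triple and every $b\geq 0$ with $\codim W\geq b$. Assume $(*_a)$ for all $a<n$. The $m$-th graded piece in Lemma \ref{lemm: filtration} then lies in
\[\E_{r(n-m)+b+\lceil m/2\rceil}\big[b+\lceil m/2\rceil\big]\subset\E_{r(n)+b}[b+1],\]
because $r$ is a slope and $m\geq1$. Hence
\begin{equation}\label{eq: estimate}
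Q_n(H,W,Z)\in\E_{r(n)+b}[b+1].
\end{equation}
For $H=W=\Spec k$ and $Z=\varnothing$, this is the conclusion of (1). In particular $D_n(G)\in\E_{r(n)}$ if and only if $D_n(P)\in\E_{r(n)}$. When these conditions hold, Lemma \ref{lemm: codimension} shows that $D_n(P)\otimes\M(H/(H-W))$ is in $\E_{r(n)+b}[b]$, and \eqref{eq: estimate} gives $(*_n)$.

By induction, either hypothesis of (1) therefore implies $(*_a)$ for all $a<n$. This proves (1) and the equivalence in (2). The last assertion is $(*_n)$ for the triple $(\Spec k,\Spec k,Z)$.
\end{proof}

\section{Proof of the main theorem}\label{section: main}

We start with curves. Let $\ol X$ be a smooth projective geometrically connected curve of genus $g$ over a perfect field $k$, let $\infty\in\ol X(k)$, and let $X$ be a dense open subset of $\ol X-\infty$. A small neighborhood $\Gamma$ of $\infty$ with a local coordinate is a parameter curve, and the inclusion $\Gamma^\circ\subset X$ is an end.

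\begin{theo}\label{theo: curves}
The sequence $C(X)$ is stable with slope $r_g$ in $\SH(k)$.
\end{theo}

\begin{proof}
By Theorem \ref{theo: comparison}(2), it suffices to treat the sequence $P_n=\Sym^n(\ol X-\infty)$. For the line, $P_n=\A^n$ and Lemma \ref{lemm: extension} gives $D_n(P)=0$ for $n\geq1$.

In general, let $J$ be the Jacobian and let $a_n:P_n\to J$ send $\xi$ to $\mathcal O(\xi-n\infty)$. Let $n\geq g$, and let $J'\subset J$ be the closed locus of line bundles $L$ with $\H^1(L((n-1)\infty))\neq0$. Over $J-J'$, Riemann--Roch shows that $\Sym^n\ol X$ is a projective bundle in which the divisors containing $\infty$ form a bundle of hyperplanes. So $a_n$ is a Zariski locally trivial bundle of affine spaces over $J-J'$. By Serre duality, $J'$ is an image of $\Sym^{2g-1-n}\ol X$, and it is empty if $n\geq 2g$. Likewise $a_n^{-1}(J')$ consists of subdivisors of members of the linear system $|K_{\ol X}+\infty|$, which has dimension $g-1$. Both $J'$ and $a_n^{-1}(J')$ thus have codimension at least $n-g+1$. Lemma \ref{lemm: codimension} gives
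\[\cofib\M(a_n)\in\E_{n-g+1}[n-g+1]\qquad(n\geq g).\]

The germ $(\xi,s)\mapsto\mathcal O(\xi+s-n\infty)$ extends to $s=\infty$ with value $a_{n-1}(\xi)$. By Lemma \ref{lemm: extension} we have $\M(a_n)\sigma=\M(a_{n-1})$, so there is a cofiber sequence
\[D_n(P)\to\cofib\M(a_{n-1})\to\cofib\M(a_n).\]
For $n>g$ it follows that $D_n(P)\in\E_{n-g}\subset\E_{r_g(n)}$. For $n\leq g$ we have $D_n(P)\in\E_0\subset\E_{r_g(n)}$.
\end{proof}

We give $\A^d$ the end $(1/t,0,\dots,0)$, which is defined over $\Z$.

\begin{theo}\label{theo: main}
Let $d\geq1$. In $\SH(\Z)$, the map $\sigma:\M(C_n(\A^d))\to\M(C_{n+1}(\A^d))$ is a split monomorphism with cofiber in $\E_{\lfloor n/2\rfloor+1}$. Over $\Z$ and over any field, it induces a split surjection on $\H^i(-,\Z(q))$. This surjection is bijective if $q\leq n/2$, and also if $n\geq2$ and $i\leq n/2+1$.
\end{theo}

\begin{proof}
The splitting is Theorem \ref{theo: splitting}. Let $D$ be the cofiber and let $c=\lfloor n/2\rfloor+1$. Over a perfect field, $C(\A^1)$ is stable with slope $r_0$ by Theorem \ref{theo: curves}. So is $C(\A^1;\A^{d-1})$ by homotopy invariance, and so is $C(\A^d)$ by Theorem \ref{theo: comparison}. Thus $D\in\E_c$ over the prime fields, hence over all fields. Theorem \ref{theo: fibers}, applied to $D\otimes T^{\otimes-c}[c]$, shows that $D\in\E_c$ over $\Z$.

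Next we show that the rational motive of $D$ vanishes if $n\geq2$. The diagonals stratify $(\A^d)^n$ by copies of the smooth schemes $\PConf_m(\A^d)$ with $m\leq n$. By induction and the Gysin triangles, these have mixed Tate motives over $\Z$. Rationally, $D$ is a retract of $\M(\PConf_{n+1}(\A^d))$, so it is mixed Tate. For $n\geq2$ the space $C_n(\C^d)$ has the rational homology of $S^{2d-1}$ \cite{Ar,Co}. Since $\sigma$ is split, the rational Betti realization of $D$ is zero. The claim follows from Theorem \ref{theo: Levine}.

The kernel of $\sigma^*$ is $\H^i(D,\Z(q))$. Over a field it vanishes for $q<c$, by Proposition \ref{prop: vanishing}(1). If $n\geq2$ it is a torsion group, because $D$ is compact and rationally zero. It then vanishes for $i\leq c$, by Proposition \ref{prop: vanishing}(3). Theorem \ref{theo: localization} gives the same two vanishing ranges over $\Z$.
\end{proof}

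For the line, the lower bound on weights that we have just proved is matched by an upper bound. This determines the motive. We write $D_n=D_n(C(\A^1))$.

\begin{theo}\label{theo: computation}
Let $k$ have characteristic zero. In $\DM(k,\Z)$ we have $D_{2j+1}=0$ for $j\geq0$, and
\[D_{2j}\cong\bigoplus_a\H_a(B_{2j},B_{2j-1};\Z)(j)[a]\]
for $j\geq1$. Consequently
\[\H^i(C_n,\Z(q))\cong\H^i(k,\Z(q))\oplus\bigoplus_{1\leq j\leq n/2}\ \bigoplus_a\H^{i-a}\big(k,\H^a(B_{2j},B_{2j-1};\Z)(q-j)\big).\]
\end{theo}

\begin{proof}
We may take $k=\Q$. For an interval $I$ of real numbers, let $\langle I\rangle$ be the thick subcategory generated by the $\Z(a)$ with $a\in I\cap\Z$. We use motives with compact support $\M^c$ and their localization and duality properties \cite[Lectures 16 and 20]{MVW}.

We first prove by induction that $\M^c(C_n)\in\langle[n/2,n]\rangle$. Let $R_j\subset\A^n$ be the image of the finite map $\A^j\times\A^{n-2j}\to\A^n$ that sends a pair $(h,f)$ of monic polynomials to $h^2f$. Then $R_0-R_1=C_n$, and the preimage of $R_j-R_{j+1}$ is $\A^j\times C_{n-2j}$. The finite map $\A^j\times C_{n-2j}\to R_j-R_{j+1}$ is bijective on $K$-points for every field $K$ of characteristic zero. Such a map is an isomorphism over a dense open subset of the reduced target, so by localization and noetherian induction it induces an equivalence on $\M^c$. For $j\geq1$ we get
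\[\M^c(R_j-R_{j+1})\cong\M^c(C_{n-2j})(j)[2j]\in\langle[n/2,n]\rangle.\]
As $\M^c(\A^n)=\Z(n)[2n]$, the claim follows by localization.

By duality $\M(C_n)$ is in $\langle[0,n/2]\rangle$, and so is its retract $D_n$. Since $\Hom(\Z(a),\Z(b)[i])=0$ for $a>b$, there is a cofiber sequence $D'\to D_n\to D''$ with $D'\in\langle\{n/2\}\rangle$ and $D''\in\langle[0,n/2)\rangle$. The object $D'$ has no nonzero maps to the shifts of $D''$. Neither has $D_n$, by Theorem \ref{theo: main} and Proposition \ref{prop: vanishing}(1). Hence $D''=0$.

So $D_n=0$ for $n$ odd, and $D_{2j}\cong A(j)$ for a perfect complex $A$ of abelian groups. The Betti realization of the splitting gives $\H_*(B_{2j})\cong\H_*(B_{2j-1})\oplus\H_*(A)$. The classical stabilization map is also split injective \cite{Mc}, and finitely generated abelian groups can be cancelled from direct sums. Therefore $\H_*(A)\cong\H_*(B_{2j},B_{2j-1};\Z)$. Finally $A$ is the sum of its shifted homology groups, and Theorem \ref{theo: splitting} gives the last formula.
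\end{proof}

\begin{coro}\label{coro: sharp}
Let $j\geq2$. Over $\Z$ or over a field of characteristic zero, the map $\H^{j+1}(C_{2j},\Z(j))\to\H^{j+1}(C_{2j-1},\Z(j))$ is not injective.
\end{coro}

\begin{proof}
Over a field of characteristic zero, $\H^i(D_{2j},\Z(j))\cong\H^i(B_{2j},B_{2j-1};\Z)$ by Theorem \ref{theo: computation}. The same holds over $\Z$ by Theorem \ref{theo: localization}, since the fibers of $D_{2j}$ have no cohomology in weight $j-1$. This group is zero for $i=j$, by Theorem \ref{theo: main}. On the other hand, $\bigoplus_n\H_*(B_n;\F_2)$ is a polynomial ring on classes $\xi_a\in\H_{2^a-1}(B_{2^a};\F_2)$ for $a\geq0$, and stabilization is multiplication by $\xi_0$ \cite{Fk,Co}. So $\xi_1^j$ is nonzero in $\H_j(B_{2j},B_{2j-1};\F_2)$. By the Bockstein sequence, $\H^{j+1}(B_{2j},B_{2j-1};\Z)\neq0$.
\end{proof}

\begin{rem}
Theorem \ref{theo: computation} does not extend to $\Z$. The discriminant $b^2-4c:C_2\to\Gm$ induces an equivalence of motives over $\Q$, but over $\F_2$ it is the square of a coordinate and has cofiber $\Z/2(1)[1]$. An integral mixed Tate motive over $\Z$ that vanishes over $\Q$ is zero, as one sees on its weight-graded pieces. So $\M(C_2)$ is not mixed Tate over $\Z$, contrary to \cite[Lemma 6.2]{Ho}; compare the corrigendum to \cite{FW}. This is why Lemma \ref{lemm: filtration} separates off the bad part of a configuration instead of extracting a square factor.
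\end{rem}

\section{Varieties of higher dimension}\label{section: higher}

We now work in $\DM(k,\Lambda)$. Let $\ol X$ be a smooth projective geometrically connected variety of positive dimension, let $\infty\in\ol X(k)$, and let $X$ be a dense open subset of $\ol X-\infty$. We write $\M(\ol X)=\Lambda\oplus F$ for the splitting given by $\infty$.

\begin{lemm}\label{lemm: curve}
For every dense open $U\subset X$ there are a parameter curve $\Gamma$ and a morphism $\gamma:\Gamma\to\ol X$ with $\gamma(0)=\infty$ and $\gamma(\Gamma^\circ)\subset U$.
\end{lemm}

\begin{proof}
On an affine neighborhood of $\infty$, choose \'etale coordinates $x_1,\dots,x_d$ centered at $\infty$, and a nonzero function $f$ that vanishes outside $U$. Choose positive integers $e_i$ such that the power series of $f$ has a unique monomial of least degree when $x_i$ is given degree $e_i$. Then $f(t^{e_1},\dots,t^{e_d})\neq0$. Pull back the coordinate chart along $t\mapsto(t^{e_1},\dots,t^{e_d})$, and let $\Gamma$ be a small neighborhood of the point $(0,\infty)$ in this pullback.
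\end{proof}

Such a $\gamma$ restricts to an end of $X$. We use it both as an end and as a label, and we use $1/t$ for the factor $\A^1$. By Lemma \ref{lemm: kernel}, stability does not depend on these choices. We abbreviate $C(\A^1;Y)$ to $L(Y)$.

\begin{prop}\label{prop: reduction}
Let $r$ be a slope and $N\geq1$. If one of the sequences $C(X)$, $L(\ol X)$ and $C(\ol X\times\A^N)$ is stable with slope $r$, then so are the other two.
\end{prop}

\begin{proof}
Consider the list
\[C(X),\quad C(X;\A^1),\quad C(X\times\A^1),\quad L(X),\quad L(\ol X),\quad L(\ol X\times\A^{N-1}),\quad C(\ol X\times\A^N).\]
The first two sequences are related by vector bundles, and so are the fifth and the sixth. Every other pair of consecutive terms is a pair $(G,P)$ or $(P,G)$ as in Theorem \ref{theo: comparison}.
\end{proof}

\begin{theo}\label{theo: cycles}
Let $\ol Y$ be a smooth projective geometrically connected curve of genus $g$ with a rational point, and let $K=k(X)$. Assume that there is a morphism $w:\ol Y\to\ol X$ such that $w_*:\CH_0(\ol Y_K)\otimes\Lambda\to\CH_0(\ol X_K)\otimes\Lambda$ is surjective. Then $C(X)$ is stable with slope $r_g$.
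\end{theo}

\begin{proof}
All cycles have coefficients in $\Lambda$. The generic point $\eta\in\ol X(K)$ is rationally equivalent to $w_*\alpha$, for a zero-cycle $\alpha$ of degree one on $\ol Y_K$. Since $\ol X$ is proper, \cite[Proposition 1.6]{Fu} gives a finite correspondence $h$ from $\A^1_K$ to $\ol X_K$ with $h(0)-h(1)=\eta-w_*\alpha$. Adding a constant correspondence, we may assume that $h(0)=\eta$ and $h(1)=w_*\alpha$. Spreading out, we find a dense open $U\subset X$, a finite correspondence $\alpha:U\to\ol Y$ of degree one, and a finite correspondence $h:\A^1\times U\to\ol X$ that is a homotopy from the inclusion $u:U\to\ol X$ to $w\alpha$.

We now let correspondences act on labels. Write $\nu:\PConf_n(\A^1)\times Y^n\to L_n(Y)$ for the quotient map. For a finite correspondence $\beta:Y\to Y'$, the correspondence $\nu\circ(\id\otimes\beta^{\otimes n})$ is $\Sigma_n$-invariant. Representable presheaves with transfers are \'etale sheaves \cite[Lemma 6.2]{MVW}, so there is a unique finite correspondence $L_n(\beta):L_n(Y)\to L_n(Y')$ with
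\[L_n(\beta)\circ\nu=\nu\circ(\id\otimes\beta^{\otimes n}).\]
Uniqueness shows that $L_n$ is a functor. We have $\tau_{j,n}\circ\nu=\sum_{|I|=j}\nu\circ\pr_I$, where $\pr_I$ retains the points indexed by $I$. If $\beta$ has degree one, then $\id\otimes\beta^{\otimes n}$ commutes with the maps $\pr_I$, so the family $L_n(\beta)$ commutes with the transfers.

Composing $L_n(h)$ with the map $\A^1\times L_n(U)\to L_n(\A^1\times U)$ that gives all labels the same parameter, we get a homotopy from $L_n(u)$ to $L_n(w)L_n(\alpha)$. By Lemma \ref{lemm: kernel}, the map
\[u_*:D_n(L(U))\to D_n(L(\ol X))\]
therefore factors through $D_n(L(\ol Y))$. Here we stabilize $L(U)$ and $L(\ol X)$ with a label given by Lemma \ref{lemm: curve} for $U$. The object $D_n(L(\ol Y))$ is in $\E_{r_g(n)}$, by Theorem \ref{theo: curves} and by Proposition \ref{prop: reduction} applied to the complement of a rational point in $\ol Y$.

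Assume inductively that $D_a(L(\ol X))\in\E_{r_g(a)}$ for all $a<n$. By Theorem \ref{theo: comparison}(1), the cofiber of $u_*$ is in $\E_{r_g(n)}$. Lemma \ref{lemm: factorization} gives $D_n(L(\ol X))\in\E_{r_g(n)}$. So $L(\ol X)$ is stable with slope $r_g$, and Proposition \ref{prop: reduction} concludes the proof.
\end{proof}

\begin{coro}\label{coro: cohomology}
Under the hypothesis of Theorem \ref{theo: cycles}, the split surjection
\[\H^i(C_{n+1}(X),A(q))\to\H^i(C_n(X),A(q))\]
is bijective in each of the following cases:
\begin{enumerate}
\item $A=\Lambda$ or $\Lambda/m$, and $2q\leq n-g$;
\item $A=\Lambda/m$ and $2i\leq n-g$;
\item $A=\Lambda$, $2i\leq n-g$, the field $k$ is a number field, and the rational motive of $X$ is mixed Tate.
\end{enumerate}
\end{coro}

\begin{proof}
The cofiber $D$ lies in $\E_c$ with $c=\lfloor (n-g)/2\rfloor+1$, so (1) and (2) follow from Proposition \ref{prop: vanishing}. In case (3), the rational motive of $D$ is mixed Tate, by the argument given for Theorem \ref{theo: main}. Its Betti realization has no homology below degree $c$, because $D\in\E_c$. By Theorem \ref{theo: Levine}, $\H^i(D,\Q(q))=0$ for $i<c$. Thus $\H^i(D,\Lambda(q))$ is both torsion and torsion-free.
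\end{proof}

\begin{coro}\label{coro: iff}
The sequence $C(X)$ is stable with slope $\lceil n/2\rceil$ if and only if the degree map $\CH_0(\ol X_K)\otimes\Lambda\to\Lambda$ is bijective for every finitely generated extension $K$ of $k$.
\end{coro}

\begin{proof}
For sufficiency, apply Theorem \ref{theo: cycles} to the constant map $\P^1\to\ol X$ with value $\infty$.

Conversely, assume that $D_1(C(X))\in\E_1$. The composite $\Lambda\xrightarrow{\sigma}\M(X)\to\M(\ol X)$ is the point $\infty$, by Lemma \ref{lemm: extension}. So $F$ is an extension of $\M(\ol X/X)$ by $D_1(C(X))$, and $F\in\E_1$. The effective motive $F$ is connective for the homotopy $t$-structure. By \cite[Theorem 2.2]{HK}, its zeroth homology sheaf $\mathcal F$ sends a connected smooth $Y$ to the degree zero part of $\CH_0(\ol X_{k(Y)})\otimes\Lambda$. This sheaf is birational and homotopy invariant, so $\mathcal F(Y\times\Gm)=\mathcal F(Y)$. Hence it receives no nonzero map from an object of $\E_1$. The truncation $F\to\mathcal F$ is then zero, so $\mathcal F=0$.
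\end{proof}

We finish with the criterion for rational coefficients.

\begin{theo}\label{theo: rational}
Let $\Lambda=\Q$ and let $r$ be a slope. Then $C(X)$ is stable with slope $r$ if and only if $\Sym^nF\in\E_{r(n)}$ for all $n$. Consequently the following are equivalent:
\begin{enumerate}
\item $D_n(C(X))\in\E_1$ for all large $n$;
\item $\Sym^NF\in\E_1$ for some $N\geq1$;
\item $C(X)$ is stable with slope $\lfloor n/N\rfloor$ for some $N\geq2$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $e\geq1$ and $X_e=\ol X\times\A^e$. With rational coefficients, $\M(C_n(X_e))$ is the object of $\Sigma_n$-coinvariants of $\M(\PConf_n(X_e))$. The inclusion into $X_e^n$ thus induces a map
\[a_n:\M(C_n(X_e))\to\Sym^n\M(\ol X)=\bigoplus_{j\leq n}\Sym^jF.\]
The diagonals have codimension at least $e$, so the cofiber of $a_n$ is in $\E_e[e]$ by Lemma \ref{lemm: codimension}. Moreover $a_n\sigma$ is $a_{n-1}$ followed by the inclusion of the summands with $j<n$. Indeed, this can be checked on $\PConf_{n-1}(X_e)$, where the germ with values in $\ol X^n$ extends to $s=0$ and Lemma \ref{lemm: extension} applies.

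We obtain a map $D_n(C(X_e))\to\Sym^nF$ with cofiber in $\E_e[1]$. Together with Proposition \ref{prop: reduction}, this shows that $C(X)$ is stable with slope $\min(r,e)$ if and only if $\Sym^nF\in\E_{\min(r(n),e)}$ for all $n$. Letting $e$ grow gives the first assertion.

Clearly (3) implies (1). If (1) holds, then $C(X)$ is stable with slope $\min(\lfloor n/N\rfloor,1)$ for $N$ large, and (2) follows. Assume (2). The motive $\Sym^{a+b}F$ is a retract of $\Sym^aF\otimes\Sym^bF$, and $F\in\E_0$. So we may take $N\geq2$, and $\Sym^nF\in\E_{\lfloor n/N\rfloor}$ for all $n$. This gives (3).
\end{proof}

\begin{coro}\label{coro: forms}
Let $k\subset\C$. If $\ol X$ has a nonzero regular differential form of positive even degree, then the conditions of Theorem \ref{theo: rational} fail. If $\ol X$ is a curve of genus $g\geq1$, then $C(X)$ is not stable with slope $r_{g-1}$.
\end{coro}

\begin{proof}
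A compact object of $\E_1$ lies in the thick subcategory generated by the motives $\M(Y)(1)$. So the cohomology of its Hodge realization \cite{Hu} has no part of type $(a,0)$. The cohomology of $\Sym^NF$ is the graded symmetric power of the reduced cohomology of $\ol X$. If $\omega$ is a nonzero form of even degree $a>0$, then $\omega^N$ is a nonzero class of type $(aN,0)$ in this symmetric power, so $\Sym^NF\notin\E_1$. For a curve, the product of a basis of $\H^{1,0}$ shows in the same way that $\Sym^gF\notin\E_1$, whereas $r_{g-1}(g)=1$.
\end{proof}

\end{document}
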